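# The Tits alternative for $\mathrm{Out}(F_n)$: Exponentially-growing automorphisms via ergodic currents

Claude

*Autonomous unpublished manuscript*

## Contents

1. Introduction
2. Preliminaries
3. Expanding currents
4. The attraction theorem
5. Polynomial subgroups
6. Reduction to $\mathrm{UPG}(F_n)$

## 1. Introduction

J. Tits [Tit] showed that a finitely generated linear group with no free subgroup of rank two is virtually solvable. The same alternative holds for subgroups of mapping class groups, by N. Ivanov [Iva] and J. McCarthy [McC], and for subgroups of $\mathrm{Out}(F_n)$, by M. Bestvina, M. Feighn and M. Handel [BFH1], [BFH2].

A conjugacy class in $F_n$ *grows polynomially* under $\theta\in\mathrm{Out}(F_n)$ if the length of its $\theta^k$-image, $k\ge 0$, is bounded by a polynomial in $k$. We call $\theta$ *PG* if every class grows polynomially, and *UPG* if moreover its image in $\mathrm{GL}(n,\mathbb Z)$ is unipotent. A subgroup is UPG if all its elements are. The purpose of this paper is to give a short proof of the main result of [BFH1], which is Theorem 7.0.1 there.

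**THEOREM 6.0.1.** *Let $\mathcal H\le\mathrm{Out}(F_n)$ have no free subgroup of rank two. Then some finite index subgroup of $\mathcal H$ admits a homomorphism with UPG kernel to a finitely generated free abelian group.*

The companion paper [BFH2] shows that a UPG subgroup with no free subgroup of rank two is solvable, and the two results together give the Tits alternative. We do not reprove the result of [BFH2].

The proof in [BFH1] rests on improved relative train track maps, an analysis of Nielsen paths and geometric strata, and a weak attraction theorem for topmost laminations. C. Horbez [Hor] later found a different proof of the Tits alternative, which also covers the UPG case. It uses compactified relative outer spaces, the hyperbolicity and Gromov boundary of the cyclic splitting graph, random walks, and the structure of stabilizers of trees. We use none of these tools, and no result of [BFH1]. Apart from standard facts about free groups, currents and invariant measures, we quote four results:

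- the existence of ordinary relative train track maps [BH];
- the Gaboriau–Levitt bound on point stabilizers in $\mathbb R$-trees [GL];
- a separability property of free groups [RZ];
- B. H. Neumann's lemma on coverings by cosets [Neu].

The guiding picture comes from surfaces. The unstable lamination of a pseudo-Anosov map carries a transverse measure, and a group that preserves this measure up to scale has an evident homomorphism to $\mathbb R$. For $F_n$ we use geodesic currents. Call an ergodic current $\mu$ *expanding* for $\theta$ if $\theta^{-k}\mu\to0$. Section 3 shows that $\theta$ has at most $3n-3$ expanding currents up to scale, and at least one unless it is PG.

The central step is the following. *Attracted* means, roughly, that some iterate of the current contains a long legal segment. *Polynomial* means that its support is approximated by polynomially growing conjugacy classes.

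**THEOREM 4.0.1.** *Every ergodic current is attracted under $\theta$, or is $\theta$-polynomial, or is expanding for $\theta^{-1}$.*

The measure is what makes the proof short. We follow the edges of a typical line under iteration. If a positive proportion of the highest edges survive forever, Poincaré recurrence gives one of the first two cases. Otherwise a count of illegal turns gives the third. Nielsen paths never appear.

In Section 5 we show that elements of a suitable congruence subgroup cannot move an expanding current to a polynomial one. Ping-pong then shows that for each non-PG element $\theta\in\mathcal H$, some expanding current of $\theta^{\pm1}$ has a finite $\mathcal H$-orbit. Only finitely many currents arise in this way, and their scaling factors define the homomorphism.

Several ideas are borrowed. The plan of ping-pong, finite orbits and expansion factors is that of [BFH1] and [BFH3], as are tiles and protected edges. Theorem 4.0.1 is modeled on the weak attraction theorem of [BFH1]. Lemma 4.2.1 is a measured counterpart of the last step in the proof of Proposition 6.0.8 there, and Corollary 5.0.2 replaces that paper's homology argument in finite covers. Currents on free groups go back to F. Bonahon [Bon] and R. Martin [Mar]. For their dynamics and their use in ping-pong see [KL], [LU], [CU] and especially Y. Guerch [Gue], who also separates off the polynomial currents. Proposition 3.0.1 is close to results of [BHL]. Proposition 5.0.1 is due to G. Levitt [Lev].

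## 2. Preliminaries

We write $F=F_n$ and assume that $n\ge2$, since $\mathrm{Out}(F_1)$ is finite.

2.1. *Paths, circuits and lines.* A *marked graph* is a finite connected graph $G$ without valence one vertices whose fundamental group is identified with $F$. Its universal cover is denoted $T$. A *path* is a reduced edge path. A *circuit* is a cyclically reduced closed path, or equivalently a nontrivial conjugacy class. The number of edges in $\sigma$ is $|\sigma|$. Every finite path in $G$ extends to a circuit by adding boundedly many edges.

A *line* is an oriented bi-infinite path in $T$, that is, an ordered pair of distinct points of $\partial F$. The space of lines is therefore independent of $G$, and $\mathrm{Aut}(F)$ acts on it by homeomorphisms. A finite path $v\subset G$ *occurs* in a path, circuit or line if $v$ or its reverse $\bar v$ is a subpath of it. Here circuits are read periodically and lines are projected to $G$.

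Let $f:G\to G$ be a homotopy equivalence, and write $f_\#(\sigma)$ for the tightened image of $\sigma$. Tightening a concatenation of $m$ paths yields a concatenation of at most $m$ subpaths of them. By *bounded cancellation* [Coo] there is $C\ge1$ with the following property: if $\sigma$ is a subpath of a path or line $\gamma$, then $f_\#(\gamma)$ contains all of $f_\#(\sigma)$ except at most $C$ edges at each end.

The *core* of a nontrivial finitely generated subgroup is the finite graph formed by the circuits in the corresponding cover of $G$.

2.2. *Currents.* A *current* is a nonzero Radon measure $\mu$ on the space of lines that is invariant under $F$ and under reversal. For a finite path $v\subset G$, let $\langle v,\mu\rangle$ be the measure of the set of lines that traverse a given lift of $v$ in the given direction. We call $v$ a *word of $\mu$* if $\langle v,\mu\rangle>0$. Put $|\mu|=\sum_e\langle e,\mu\rangle$, summed over unoriented edges. A circuit $\sigma$ defines a current for which $\langle v,\sigma\rangle$ is the number of occurrences of $v$ in $\sigma$. We use the same notation for occurrences in a path.

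A current is *ergodic* if every Borel set invariant under $F$ and reversal is null or conull. We use the following standard facts; see [Kap] for background.

**(C1)** Currents converge when all the numbers $\langle v,\mu\rangle$ do, and $\{|\mu|=1\}$ is compact. The group $\mathrm{Out}(F)$ acts linearly and continuously by pushing forward. This action extends the action on circuits and preserves ergodicity. Changing $G$ changes $|\mu|$ by a bounded factor.

**(C2)** Currents correspond to finite measures on bi-infinite paths in $G$ that are invariant under shift and reversal. Thus ergodic decomposition and Poincaré recurrence apply, and nonproportional ergodic currents are mutually singular. If $\mu$ is ergodic, then in almost every line only words of $\mu$ occur, and each occurs infinitely often in both directions. In particular, any finitely many words of $\mu$ occur in a single word of $\mu$.

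**(C3)** An ergodic current $\mu$ is a limit of positive multiples of circuits all of whose two-edge subpaths are words of $\mu$. To see this, close up long segments of a typical line at returns of an oriented edge, and apply Birkhoff's theorem.

2.3. *Relative train track maps.* By Theorem 5.12 and Lemma 5.8 of [BH], each $\theta\in\mathrm{Out}(F)$ is represented by a map $f:G\to G$ of the following kind. It sends vertices to vertices and edges to paths, and it preserves subgraphs $\emptyset=G_0\subset G_1\subset\dots\subset G_K=G$. The edges of $G_s$ outside $G_{s-1}$ form the *stratum* $H_s$. The $(E',E)$ entry of the transition matrix $M_s$ counts the occurrences of $E'$ in $f(E)$, for edges $E,E'$ of $H_s$. This matrix is zero, or a permutation matrix, or irreducible with Perron–Frobenius eigenvalue $\lambda_s>1$. In the last case we call $H_s$ *exponential*.

Suppose that $H_s$ is exponential. A turn is *illegal* if some iterate of $f$ identifies its two directions. A path in $G_s$ is *$s$-legal* if it takes no illegal turn in $H_s$. The train track property is this.

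**(TT)** For each edge $E$ of $H_s$, the path $f(E)$ is $s$-legal and begins and ends in $H_s$. If an $s$-legal path $\sigma$ is cut into edges of $H_s$ and maximal subpaths in $G_{s-1}$, then $f_\#(\sigma)$ is $s$-legal and is the concatenation, without cancellation, of the $f_\#$-images of the pieces.

The paths $f^k_\#(E)$ are the *$k$-tiles* of $H_s$. The maximal subpaths in $G_{s-1}$ of the paths $f(E)$ are the *connecting paths* of $H_s$. By (TT), each maximal subpath in $G_{s-1}$ of a $k$-tile has the form $f^j_\#(\beta)$, with $\beta$ a connecting path and $j<k$. Choose lengths $\ell_s(E)\in(0,1]$ on $H_s$, extended by zero to other edges, with $\ell_s(f(E))=\lambda_s\ell_s(E)$.

Now let $s$ be arbitrary. The fundamental groups of the noncontractible components of $G_s$ form a system of free factors that $\theta$ carries into itself. By Kurosh's theorem and a count of ranks, $f$ permutes these components and restricts to homotopy equivalences between them. Hence both $\theta$ and $\theta^{-1}$ preserve the set of lines lying over $G_s$. The *height* of an ergodic current is the least $s$ such that all its words lie in $G_s$. It is invariant under $\theta^{\pm1}$.

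For a path or circuit $\sigma\subset G_s$, let $|\sigma|_s$ be its number of $H_s$-edges. Let $i_s(\sigma)$ be its number of illegal turns in $H_s$ if $H_s$ is exponential, and let $i_s(\sigma)=|\sigma|_s$ otherwise. In both cases
$$i_s(f_\#(\sigma))\le i_s(\sigma).\tag{2.1}$$
Both counts are finite sums of terms $\langle v,\sigma\rangle$, so they extend continuously to currents. If $\mu$ is ergodic of height $s$, then (C3) gives
$$i_s(\theta\mu)\le i_s(\mu)\le|\mu|.\tag{2.2}$$
If moreover $i_s(\mu)=0$, then $H_s$ is exponential and all words of $\mu$ are $s$-legal.

*From now on, $f:G\to G$ is a relative train track map representing $\theta$, and $L$ is the maximal length of the image of an edge.*

2.4. *Protected edges and slow paths.* An edge $E$ of an exponential stratum $H_s$ is *protected* in a path or line $\gamma$ if $\gamma$ has an $s$-legal subpath $\alpha E\beta$ with $\ell_s(\alpha),\ell_s(\beta)\ge C/(\lambda_s-1)$.

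**LEMMA 2.4.1.** *If $E$ is protected in $\gamma$, then $f^k_\#(\gamma)$ contains $f^k_\#(E)$ for all $k\ge0$.*

*Proof.* By (TT) and bounded cancellation, $f_\#(\gamma)$ contains an $s$-legal path $\alpha'f(E)\beta'$ with $\ell_s(\alpha')\ge\lambda_s\ell_s(\alpha)-C\ge C/(\lambda_s-1)$, and likewise for $\beta'$. Iterate. ∎

A path or line with no protected edge is *slow*. Subpaths of slow paths are slow. Fix $D\ge1$ so that, for every exponential $H_s$, a slow $s$-legal path has at most $D$ edges in $H_s$.

**LEMMA 2.4.2.** *There is a polynomial $p$ such that, for every edge $e$, each slow subpath of $f^k_\#(e)$ has length at most $p(k)$. In particular, $\theta$ is PG if $f$ has no exponential stratum.*

*Proof.* Suppose that a polynomial $p$ with nonnegative coefficients works for the edges of $G_{s-1}$, and let $e\subset H_s$.

If $H_s$ is not exponential, then $f^k_\#(e)$ is obtained by tightening a concatenation of at most one edge of $H_s$ and at most $Lk$ paths $f^j_\#(e')$, with $j<k$ and $e'\subset G_{s-1}$. A slow subpath thus has length at most $1+Lk\,p(k)$.

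If $H_s$ is exponential, a slow subpath of $f^k_\#(e)$ consists of at most $D$ edges of $H_s$ and at most $D+1$ subpaths of iterates of connecting paths. Its length is at most $D+(D+1)L\,p(k)$.

If there is no exponential stratum, then every path is slow. ∎

## 3. Expanding currents

An ergodic current $\mu$ is *expanding for $\theta$* if $|\theta^{-k}\mu|\to0$ as $k\to\infty$. Let $\mathcal E(\theta)$ be the set of such currents, taken up to scale. It does not depend on $f$. This section proves two propositions.

**PROPOSITION 3.0.1.**

1. *An ergodic current $\mu$ of height $s$ is expanding for $\theta$ if and only if $i_s(\theta^{-k}\mu)=0$ for all $k\ge0$.*
2. *The set $\mathcal E(\theta)$ has at most $3n-3$ elements. Each satisfies $\theta^q\mu=\kappa\mu$ for some $q\ge1$ and $\kappa>1$.*
3. *There is $\kappa_n>1$, depending only on $n$, such that if $\mu$ is ergodic and $\theta\mu=\kappa\mu$ with $\kappa>1$, then $\kappa\ge\kappa_n$.*

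**PROPOSITION 3.0.2.** *Let $W$ consist of one word of each element of $\mathcal E(\theta)$. For all large $k$, some word of $W$ occurs in each $k$-tile of each exponential stratum. In particular, $\mathcal E(\theta)\ne\emptyset$ if $\theta$ is not PG.*

3.1. *Proof of Proposition 3.0.1.* Let $H_s$ be exponential, and let $x(\mu)$ be the vector $(\langle E,\mu\rangle)_{E\subset H_s}$. If $\mu$ is an $s$-legal circuit, then $\theta^k\mu$ is a concatenation of paths in $G_{s-1}$ and of one $k$-tile for each $H_s$-edge of $\mu$. Let $v$ be a path crossing $H_s$. An occurrence of $v$ in $\theta^k\mu$ either lies in one of these tiles or has an endpoint of one in its interior. Therefore
$$x(\theta\mu)=M_s\,x(\mu),\qquad 0\le\langle v,\theta^k\mu\rangle-\sum_{E\subset H_s}\langle E,\mu\rangle\langle v,f^k_\#(E)\rangle\le2|v|\,|\mu|_s.\tag{3.1}$$
By (C3), the same holds for every ergodic $\mu$ of height $s$ with $i_s(\mu)=0$.

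Call an ergodic current $\mu$ of height $s$ *legal* if $i_s(\theta^{-k}\mu)=0$ for all $k\ge0$. Expanding currents are legal by (2.2). If $\mu$ is legal, then $x(\mu)=M_s^k\,x(\theta^{-k}\mu)$, so $|\theta^{-k}\mu|_s=O(\lambda_s^{-k})$. Applying (3.1) to $\theta^{-k}\mu$ gives, for every $v$ crossing $H_s$,
$$\langle v,\mu\rangle=\lim_{k\to\infty}\sum_{E\subset H_s}\langle E,\theta^{-k}\mu\rangle\langle v,f^k_\#(E)\rangle.\tag{3.2}$$
Moreover, each $x(\theta^{-k}\mu)$ lies in $V=\bigcap_j\mathrm{Im}(M_s^j)$, a subspace on which $M_s$ is injective.

We claim that pairwise nonproportional legal currents $\mu_i$ have linearly independent weight vectors $(\langle e,\mu_i\rangle)_{e\subset G}$. Suppose that a nontrivial linear combination has all weights zero. Let $s$ be the greatest height appearing in it, and let $\omega$ be the sum of the terms of height $s$. Then $x(\omega)=0$. Injectivity on $V$ gives $x(\theta^{-k}\omega)=0$ for all $k$. By (3.2), $\langle v,\omega\rangle=0$ whenever $v$ crosses $H_s$. Almost every line of an ergodic current of height $s$ crosses $H_s$, so $\omega=0$. This contradicts mutual singularity and proves the claim.

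The two edges at a valence two vertex have equal weights, and $G$ has at most $3n-3$ edges once such vertices are erased. So there are at most $3n-3$ legal currents up to scale. The map $\theta^{-1}$ sends this finite set injectively to itself. Hence each legal $\mu$ satisfies $\theta^q\mu=\kappa\mu$ for some $q\ge1$, and $\kappa=\lambda_s^q>1$ by (3.1). Thus legal currents are expanding. This proves (1) and (2).

In (3) the current $\mu$ is expanding, so $M_s\,x(\mu)=\kappa\,x(\mu)$ and $\kappa=\lambda_s$. Thus $\kappa$ is an algebraic integer whose conjugates have modulus at most $\kappa$. Multiplication by $\kappa$ preserves the $\mathbb Q$-span of the entries of $x(\mu)$, so $\kappa$ has degree at most $3n-3$. Only finitely many such numbers lie in $(1,2]$. ∎

3.2. *Proof of Proposition 3.0.2.* Let $H_s$ be exponential, write $\lambda=\lambda_s$, and assume the statement for lower strata.

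Suppose first that some iterate of a connecting path $\beta$ of $H_s$ has a protected edge. By Lemma 2.4.1 and induction, a word of $W$ occurs in $f^j_\#(\beta)$ for all large $j$. Since $M_s$ is irreducible, for large $k$ each $k$-tile of $H_s$ contains some $f^j_\#(\beta)$ with $k-j$ bounded, and we are done.

Otherwise all iterates of connecting paths are slow, so $|f^j_\#(\beta)|\le L\,p(j)$. A $k$-tile consists of $O(\lambda^k)$ edges of $H_s$ together with, for each $j<k$, $O(\lambda^{k-j})$ paths $f^j_\#(\beta)$. Since $\sum_j p(j)\lambda^{-j}$ converges, its length is comparable to $\lambda^k$.

Suppose that, for some edge $E$ of $H_s$ and infinitely many $k$, no word of $W$ occurs in $f^k_\#(E)$. Close these tiles up to circuits $\sigma_k$ by adding boundedly many edges. A subsequence of $\lambda^{-k}\sigma_k$ converges to a current $\mu$ with no word in $W$. Applying a homotopy inverse of $f^j$ gives
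$$|\theta^{-j}\sigma_k|\le|f^{k-j}_\#(E)|+C_j,$$
with $C_j$ independent of $k$. Hence $|\theta^{-j}\mu|=O(\lambda^{-j})$, and so $\sum_j|\theta^{-j}\mu|<\infty$. This sum is then finite for almost every ergodic component of $\mu$. So almost every component is expanding and has no word in $W$, contrary to the choice of $W$.

The last assertion follows because a non-PG element has an exponential stratum, by Lemma 2.4.2. ∎

## 4. The attraction theorem

An ergodic current $\nu$ is *attracted under $\theta$* if, for some $k\ge0$, some word of $\theta^k\nu$ has a protected edge. It is *$\theta$-polynomial* if each of its words occurs in a circuit that grows polynomially under $\theta$. The second condition says that the support of $\nu$ lies in the closure of the lifts of such circuits, so it does not depend on $G$.

**THEOREM 4.0.1.** *Every ergodic current $\nu$ is attracted under $\theta$, or is $\theta$-polynomial, or is expanding for $\theta^{-1}$.*

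Let $s$ be the height of $\nu$. The theorem follows at once from the two lemmas below.

4.1. *The case that edges survive.*

**LEMMA 4.1.1.** *If $\nu$ is not attracted under $\theta$ and $|\theta^k\nu|_s\not\to0$, then $\nu$ is $\theta$-polynomial.*

*Proof.* Lift $f$ to a map of $T$, still denoted $f$, and let $\Theta$ be the automorphism with $fh=\Theta(h)f$ for $h\in F$. Write $\gamma_k=f^k_\#(\gamma)$. After discarding an invariant null set of lines $\gamma$, we may assume that every $\gamma_k$ is slow and lies over $G_s$.

*Step 1 (immortal edges).* The *parent* of an $H_s$-edge $e'$ of $\gamma_{k+1}$ is the first edge $e$ of $\gamma_k$ whose image crosses $e'$. It is again an $H_s$-edge. The untightened path $f(\gamma_k)$ runs from one end of $\gamma_{k+1}$ to the other. Its first crossings of the edges of $\gamma_{k+1}$ therefore come in order and in the forward direction. So the parent map weakly preserves order, and $f(e)$ crosses $e'$ in the direction of $\gamma_{k+1}$.

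The descendants in $\gamma_k$ of an edge $e$ of $\gamma$ lie in $f^k_\#(e)$, which crosses them in the direction of $\gamma_k$. This follows from (TT) if $H_s$ is exponential. Otherwise it holds because $f^k(e)$ crosses at most one $H_s$-edge. Since $f^k_\#(e)\cap\gamma_k$ is slow, $e$ has at most $D$ descendants in $\gamma_k$.

Let $E$ range over representatives of the orbits of unoriented $H_s$-edges of $T$, and let $e$ range over all unoriented $H_s$-edges of $T$. Then
$$\begin{aligned}
2|\theta^k\nu|_s&=\sum_{E,e}\nu\{\gamma: E\text{ is a descendant of }e\text{ in }\gamma_k\}\\
&=\sum_{E,e}\nu\{\gamma: e\text{ is a descendant of }E\text{ in }\gamma_k\}\\
&\le D\sum_E\nu\{\gamma: E\text{ has a descendant in }\gamma_k\}.
\end{aligned}$$
The second equality holds because $\nu$ is invariant and both sums run once over the orbits of pairs (ancestor, descendant) under $h\cdot(e,e')=(he,\Theta^k(h)e')$.

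Call an edge of $\gamma$ *immortal* if it has descendants in every $\gamma_k$. The sets in the last sum have finite measure and decrease with $k$. By hypothesis the sum does not tend to zero. So the lines with an immortal edge have positive measure. By recurrence, almost all of these lines have infinitely many immortal edges.

*Step 2 (markers).* We find a finite path $\rho\subset T$, vertices $z_k\in f^k_\#(\rho)$, and a set $Z$ of lines of positive measure such that

$(*)$ every $\gamma\in Z$ traverses $\rho$, and $z_k\in\gamma_k$ for all $k$.

If $H_s$ is not exponential, choose an oriented edge $\rho$ that is traversed by, and immortal in, a set $Z$ of lines of positive measure. Let $z_k$ be an endpoint of the unique $H_s$-edge of $f^k_\#(\rho)$.

Suppose that $H_s$ is exponential. Since $T$ has countably many finite paths, we can choose $\rho$ and $Z$ so that, in each $\gamma\in Z$, the path $\rho$ begins and ends with immortal edges $e,e'$ and contains more than $D$ immortal edges. Fix $\gamma\in Z$ and $k$. Let $\rho_k$ be a subpath of $\gamma_k$ that begins with a descendant $e_k$ of $e$ and ends with a descendant $e'_k$ of $e'$. It is slow and has more than $D$ edges in $H_s$, so it takes an illegal turn in $H_s$.

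Let $\alpha e_k$ be the initial segment of the tile $f^k_\#(e)$ ending with $e_k$. Let $e'_k\beta$ be the terminal segment of $f^k_\#(e')$ beginning with $e'_k$. Then $\alpha\rho_k\beta$ is reduced, so it equals $f^k_\#(\rho)$. Tiles are $s$-legal, so all the illegal turns of $f^k_\#(\rho)$ in $H_s$ lie in $\rho_k\subset\gamma_k$. Let $z_k$ be the vertex of the first one. It depends only on $\rho$ and $k$, so $(*)$ holds.

*Step 3 (closing up).* Let $v$ be a word of $\nu$. By (C2) there are $\gamma\in Z$ and $h\in F$ such that $h^{-1}\gamma\in Z$, the path $h\rho$ comes after $\rho$ in $\gamma$, and $v$ occurs between them. The subpath of $\gamma$ from the start of $\rho$ to the start of $h\rho$ projects to the circuit of $h$. So $v$ occurs in this circuit.

Let $\sigma$ be the subpath of $\gamma$ from the start of $\rho$ to the end of $h\rho$. By $(*)$, both $z_k$ and $\Theta^k(h)z_k$ lie on $\gamma_k$, so the path joining them is slow. Both also lie in the subtree $\bigcup_{e\subset\sigma}f^k_\#(e)$. Lemma 2.4.2 gives
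$$d\big(z_k,\Theta^k(h)z_k\big)\le|\sigma|\,p(k).$$
Thus the circuit of $h$ grows polynomially. ∎

4.2. *The case that edges die out.*

**LEMMA 4.2.1.** *If $|\theta^k\nu|_s\to0$, then $\nu$ is expanding for $\theta^{-1}$.*

*Proof.* Let $g:G'\to G'$ be any relative train track map for $\theta^{-1}$. Let $r$ be the height of $\nu$ in $G'$, and let $i'_r$ be the corresponding count from subsection 2.3. The hypothesis holds equally for each $\theta^k\nu$. By Proposition 3.0.1(1) it therefore suffices to prove that $i'_r(\nu)=0$. Suppose not.

Let $Y$ be the component of $G'_r$ containing the words of $\nu$. Some power $g^q$ preserves $Y$ and fixes a vertex $o\in Y$. It induces an automorphism $\Psi$ of $B=\pi_1(Y,o)\le F$. We identify elements of $B$ with closed paths at $o$. Call a line *low* if it lies over $G_{s-1}$ when realized in $T$. The low lines form a closed set preserved by $\theta^{\pm1}$. For a circuit $\sigma\subset Y$, let $\|\sigma\|$ be the number of edges outside $G_{s-1}$ in its realization in $G$.

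Consider the core of $B$ over $G$, and its subgraph consisting of all vertices and of the edges over $G_{s-1}$. Join each component of this subgraph to a base point. The components give finitely many finitely generated subgroups $A_i\le B$, whose nontrivial elements have low axes. The remaining oriented edges give a finite set $X\subset B$. A circuit $\sigma\subset Y$ with $\|\sigma\|=N\ge1$ is then represented by a product of $N$ elements of $X$ and $N$ elements of $\bigcup A_i$. Enlarge $X$ by one nontrivial element $a_i$ of each nontrivial $A_i$.

The support of $\nu$ contains a line that is not low, and $i'_r(\nu)>0$. By (C2), $\nu$ therefore has a word $w\subset G'$ that occurs in no low line and satisfies $i'_r(w)>\max_{x\in X}i'_r(x)$. By (2.1), $w$ occurs in no path $\Psi^j(x)$ with $x\in X$ and $j\ge0$.

For $1\ne a\in A_i$, the path $\Psi^j(a)$ has the form $u\,\tau\,\bar u$. Here, in the universal cover, $u$ runs from the base point to the minimal subtree of $\Psi^j(A_i)$, and $\tau$ lies in that subtree. The path $u$ is an initial segment of $\Psi^j(a_i)$, and $\tau$ lies on a low line. So $w$ occurs in none of $u,\tau,\bar u$.

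It follows that $\theta^{-qj}\sigma$ is a cyclic concatenation of at most $4N$ paths in which $w$ does not occur. Each occurrence of $w$ must straddle a juncture, so
$$\langle w,\theta^{-qj}\sigma\rangle\le4|w|\,\|\sigma\|\qquad\text{for all }j\ge0.$$
If $\|\sigma\|=0$ this also holds, since the lifts of $\theta^{-qj}\sigma$ are then low. By (C3), $\theta^{qj}\nu$ is a limit of multiples of circuits in $Y$. Passing to the limit gives
$$0<\langle w,\nu\rangle\le4|w|\,|\theta^{qj}\nu|_s$$
for all $j$, contrary to the hypothesis. ∎

## 5. Polynomial subgroups

This section shows how to avoid the second case of Theorem 4.0.1. A family $\mathcal P$ of subgroups is *malnormal* if, for $P,P'\in\mathcal P$, the intersection $P\cap hP'h^{-1}$ is trivial unless $P=P'$ and $h\in P$.

The next statement is contained in Proposition 1.4 of [Lev] and the remarks preceding it. That paper starts from an improved relative train track map, so we include the argument to show that an ordinary one suffices. The tree is constructed as in [GJLL] and [Lev].

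**PROPOSITION 5.0.1.** *The same conjugacy classes grow polynomially under $\theta$ and under $\theta^{-1}$. The nontrivial ones are exactly those that meet a member of a certain finite malnormal family $\mathcal P$ of finitely generated subgroups.*

*Proof.* By symmetry it suffices to find $\mathcal P$ such that every nontrivial class growing polynomially under $\theta$ meets a member, and every class meeting a member grows polynomially under both $\theta$ and $\theta^{-1}$. We induct on the rank, rank one being trivial.

Suppose first that $f$ has no exponential stratum, so that $\theta$ is PG. Let $\nu$ be ergodic of height $s$. Since height is invariant, $M_s$ is a permutation matrix. The images of distinct $H_s$-edges of $T$ then contain distinct $H_s$-edges, so these edges never cancel, and $|\theta^k\nu|_s$ is constant. Hence $\mathcal E(\theta^{-1})=\emptyset$, and $\theta^{-1}$ is PG by Proposition 3.0.2. Take $\mathcal P=\{F\}$.

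Otherwise let $H_r$ be the highest exponential stratum, and put $\lambda=\lambda_r$. The higher transition matrices have spectral radius at most $1<\lambda$. Working up the filtration, we can therefore extend $\ell_r|G_r$ to nonnegative edge lengths $\ell$ with $\ell(f(e))=\lambda\ell(e)$ for every edge $e$. Collapse the edges of length zero in $T$. This gives a metric tree $S$ with trivial edge stabilizers. A lift of $f$ induces a map $f:S\to S$ that stretches each edge linearly by $\lambda$ and satisfies $fh=\Theta(h)f$, where $\Theta$ represents $\theta$.

The pseudometrics $\lambda^{-k}d(f^kx,f^ky)$ on $S$ decrease to a limit. The associated metric space is an $\mathbb R$-tree $S_\infty$ on which $F$ acts isometrically and $f$ multiplies distances by $\lambda$. By (TT), the tiles of $H_r$ embed isometrically in $S_\infty$. A long tile crosses two translates of an edge in the same direction, so some element of $F$ is hyperbolic in $S_\infty$.

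We check that arc stabilizers are trivial. Suppose that $h\ne1$ fixes a nondegenerate arc $I$. The arc $f^k(I)$ has length $\lambda^k|I|$. It is covered by the images of finitely many edges of $S$, of which only polynomially many lie above $H_r$. After replacing $h$ by some $\Theta^k(h)$, we may therefore assume that $h$ fixes the image of a nondegenerate segment $J$ of an $H_r$-edge. In $S$, the element $h_k=\Theta^k(h)$ then moves the ends of the segment $f^k(J)$ by $o(\lambda^k)$, while this segment has length $\lambda^k|J|$. Edge stabilizers in $S$ are trivial, so for large $k$ the element $h_k$ is hyperbolic in $S$ and $f^k(J)$ contains two consecutive periods of its axis. Since $f^k(J)$ embeds in $S_\infty$, the element $h_k$ is hyperbolic there too. But it fixes the image of $f^k(J)$, a contradiction.

We now apply the theorem of Gaboriau and Levitt ([GL], Theorem III.2) to the minimal subtree of $S_\infty$. It implies that, *for a nontrivial minimal action of $F_n$ on an $\mathbb R$-tree with trivial arc stabilizers, the nontrivial point stabilizers have rank less than $n$ and fall into finitely many conjugacy classes.* Representatives of these classes form a malnormal family, because arc stabilizers are trivial. The classes are permuted by $\theta$, so a power of $\theta$ restricts to an outer automorphism of each stabilizer.

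Since $\theta$ multiplies translation lengths by $\lambda$, a class that grows polynomially under $\theta$ meets a point stabilizer. Polynomial growth is unaffected by passing to a power of $\theta$, or by measuring length in a finitely generated subgroup. So we may take for $\mathcal P$ the union of the families that induction provides for the stabilizers. ∎

**COROLLARY 5.0.2.** *If $\mu$ is expanding for $\theta$, then $\mathrm{Out}(F)$ has a finite index subgroup $\Gamma$ such that, for all $\psi\in\Gamma$, the current $\psi\mu$ is neither $\theta$-polynomial nor $\theta^{-1}$-polynomial.*

*Proof.* The two conditions agree by Proposition 5.0.1. Let $s$ be the height of $\mu$, and choose $q\ge1$ so that $\theta^q\mu$ is proportional to $\mu$. Choose a word $EuE$ of $\mu$, where $E$ is an oriented edge of $H_s$. The circuit $b=Eu$ is $s$-legal, so it grows exponentially and meets no member of $\mathcal P$.

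*If an element of $F$ is not conjugate into a finitely generated subgroup, then this remains so in some finite quotient* ([RZ], Corollary 4). So $F$ has a finite quotient $Q$, which we may take to have characteristic kernel, in which the image of $b$ is not conjugate into the image of any $P\in\mathcal P$. Let $\Gamma$ be the kernel of $\mathrm{Out}(F)\to\mathrm{Out}(Q)$. Then no class in the orbit $\Gamma b$ meets a member of $\mathcal P$.

Suppose that $\psi\in\Gamma$ and that $\psi\mu$ is $\theta$-polynomial. Then every word of $\mu$ lifts to the disjoint union $R$ of the cores of the subgroups $\psi^{-1}(P)$, $P\in\mathcal P$. By malnormality, the off-diagonal part of the fiber product $R\times_G R$ is a finite forest. So a sufficiently long path has at most one lift to $R$.

By (TT), $f^{qm}_\#(EuE)$ is a word of $\mu$ that begins and ends with the tile $f^{qm}_\#(E)$. Lift it to $R$. For large $m$ the two copies of the tile have the same lift, so the circuit $\theta^{qm}b$ lifts to a circuit of $R$. Thus $\psi\theta^{qm}b$ meets a member of $\mathcal P$ for all large $m$. Choosing $m$ with $\theta^{qm}\in\Gamma$ gives a contradiction. ∎

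## 6. Reduction to $\mathrm{UPG}(F_n)$

**THEOREM 6.0.1.** *Let $\mathcal H\le\mathrm{Out}(F_n)$ have no free subgroup of rank two. Then there are a finite index subgroup $\mathcal H_0\le\mathcal H$, a finitely generated free abelian group $A$, and a homomorphism $\Phi:\mathcal H_0\to A$ with UPG kernel.*

We first use ping-pong to find finite orbits. Write $\mathcal E^\pm(\theta)=\mathcal E(\theta)\cup\mathcal E(\theta^{-1})$. The union is disjoint by Proposition 3.0.1(2). Orbits and stabilizers below refer to currents up to scale.

**PROPOSITION 6.0.2.** *If $\mathcal H$ has no free subgroup of rank two and $\theta\in\mathcal H$ is not PG, then some element of $\mathcal E^\pm(\theta)$ has a finite $\mathcal H$-orbit.*

*Proof.* The set $\mathcal E=\mathcal E^\pm(\theta)$ is finite and nonempty by Section 3. Suppose that all its elements have infinite orbits. Let $\Gamma$ be the intersection of the subgroups given by Corollary 5.0.2 for the elements of $\mathcal E$.

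The elements $\psi\in\mathcal H\cap\Gamma$ with $\psi\mathcal E\cap\mathcal E\ne\emptyset$ lie in finitely many cosets of stabilizers, each of infinite index in $\mathcal H\cap\Gamma$. By Neumann's lemma [Neu], *no group is a finite union of cosets of infinite index subgroups.* So there is $\psi\in\mathcal H\cap\Gamma$ with $\psi^{\pm1}\mathcal E\cap\mathcal E=\emptyset$.

Fix relative train track maps on $G$ and $G'$ for $\theta$ and $\theta^{-1}$. Read the words of $\mathcal E(\theta)$ in $G$ and those of $\mathcal E(\theta^{-1})$ in $G'$. Let $\mu\in\mathcal E$ and $\delta,\epsilon\in\{\pm1\}$. The choice of $\psi$ excludes the last two cases of Theorem 4.0.1, so $\psi^\delta\mu$ is attracted under $\theta^\epsilon$. Thus, for some $k\ge0$, the lines whose $\theta^{\epsilon k}\psi^\delta$-image has a protected edge for $\theta^\epsilon$ form an open invariant set that meets the support of $\mu$. This set contains every line in which a suitable word of $\mu$ occurs. By (C2), one word $w_\mu$ serves for all four choices of signs.

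Let $U$ be the set of circuits in which some $w_\mu$ occurs, and fix $\sigma\in U$. No element of $\mathcal E$ is a multiple of a circuit, since circuits have length at least one. So each $\mu\in\mathcal E$ has a word that does not occur in $\psi\sigma$. Choose a word $w'_\mu$ of $\mu$ containing both this word and $w_\mu$. Let $U'$ be the set of circuits in which some $w'_\mu$ occurs. Then $U'\subset U$ and $\psi\sigma\notin U'$.

Lemma 2.4.1 and Proposition 3.0.2, applied to $\theta$ and to $\theta^{-1}$, give $N\ge1$ such that
$$\theta^m\psi^{\pm1}(U)\subset U'\qquad\text{whenever }|m|\ge N.$$
Every nontrivial reduced word in $\theta^N$ and $\psi\theta^N\psi^{-1}$ is conjugate to one of the form
$$\theta^{m_0}\,\psi\,\theta^{m_1}\,\psi^{-1}\,\theta^{m_2}\cdots\psi^{-1}\,\theta^{m_{2l}},\qquad l\ge0,\quad|m_i|\ge N.$$
This element sends $\psi\sigma$ into $U'$ and so is nontrivial. Hence $\theta^N$ and $\psi\theta^N\psi^{-1}$ generate a free subgroup of rank two in $\mathcal H$, a contradiction. ∎

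*Proof of Theorem 6.0.1.* Let $\mathcal M$ be the set of elements of $\bigcup_{\theta\in\mathcal H}\mathcal E(\theta)$ that have finite $\mathcal H$-orbit. For $\mu\in\mathcal M$, the equation $\theta\mu=e^{\chi_\mu(\theta)}\mu$ defines a homomorphism $\chi_\mu$ from the stabilizer of $\mu$ in $\mathcal H$ to $\mathbb R$. By Proposition 3.0.1(2), it is nonzero on every finite index subgroup. By Proposition 3.0.1(3), its image is discrete, hence infinite cyclic.

We claim that $\mathcal M$ is finite. Given distinct $\mu_1,\dots,\mu_m\in\mathcal M$, their common stabilizer has finite index in $\mathcal H$. It contains an element $\theta$ with $\chi_{\mu_i}(\theta)\ne0$ for all $i$. Indeed, if $\theta$ works for $i<j$ but not for $j$, replace it by $\theta^N\theta'$, where $\chi_{\mu_j}(\theta')\ne0$ and $N$ is large. Every $\mu_i$ then lies in $\mathcal E^\pm(\theta)$, so $m\le6n-6$. This proves the claim.

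Let $\mathcal H_0$ consist of the elements of $\mathcal H$ that stabilize each element of $\mathcal M$ and act trivially on $H_1(F;\mathbb Z/3)$. It has finite index in $\mathcal H$. The homomorphism $\Phi=(\chi_\mu)_{\mu\in\mathcal M}$ maps $\mathcal H_0$ to a free abelian group $A$ of rank at most $6n-6$.

If $\theta\in\mathcal H_0$ is not PG, then Proposition 6.0.2 gives $\mu\in\mathcal M\cap\mathcal E^\pm(\theta)$, and $\chi_\mu(\theta)\ne0$. So every $\theta\in\mathrm{Ker}(\Phi)$ is PG. The powers of its matrix in $\mathrm{GL}(n,\mathbb Z)$ grow polynomially, so each eigenvalue $\zeta$ has modulus at most one. The matrix is congruent to the identity mod $3$, so $(\zeta-1)/3$ is an algebraic integer. All its conjugates have modulus at most $2/3$, which forces $\zeta=1$. Thus $\mathrm{Ker}(\Phi)$ is UPG. ∎
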